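\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\adj}{adj}

\title[Complexity With Two Sets of Powers]{The Complexity of Presburger Arithmetic With Two Sets of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k,\ell\ge 2$ be multiplicatively independent integers. We show that the existential theory of $(\Z,+,<,k^\N,\ell^\N)$ lies in $\NP^{\PosSLP}$, and hence in $\PSPACE$, even though smallest witnesses can have non-elementary size. It is $\NP$-complete when the number of occurrences of the two predicates is bounded. We also show that the full first-order theory of $(\Z,+,k^\N,\ell^\N)$ is polynomial-time equivalent to Presburger arithmetic.
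\end{abstract}

\maketitle

\section{Introduction}

The computational complexity of Presburger arithmetic, the first-order theory of $(\Z,+,<)$, has long been understood. Fischer and Rabin \cite{FR} proved a doubly exponential lower bound in 1974, and Berman \cite{Berman} showed that the theory is complete for alternating doubly exponential time with linearly many alternations. By Chistikov, Haase, Hadizadeh and Mansutti \cite{CHHM}, removing the order does not make it easier. The existential fragment is $\NP$-complete, because a solvable system of linear inequalities has a solution of polynomial bit size; see Borosh and Treybig \cite{BT}.

Much is also known when one set of powers is added. Benedikt, Chistikov and Mansutti \cite{BCM} decide the theory of $(\Z,+,<,2^\N)$ in triply exponential time. Its existential fragment is in $\NP$ by Gu\'epin, Haase and Worrell \cite{GHW}, and Chistikov, Mansutti and Starchak \cite{CMS} extend this to the function $x\mapsto 2^x$.

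For two multiplicatively independent bases $k$ and $\ell$, even the decidability questions have been answered only recently. The theory of $(\Z,+,<,k^\N,\ell^\N)$ is undecidable by Hieronymi and Schulz \cite{HS}, and two blocks of quantifiers suffice for this \cite{EA}. Two large fragments are decidable. The first is the existential theory, by Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{KLNOW}; for coprime bases, Nieuwveld \cite{Nieuwveld} extends this to B\"uchi arithmetic. The second is the full theory without the order, by Hieronymi, Reitmeir and Wang \cite{HRW}. To our knowledge, no elementary upper bound has been published for either fragment.

Here we address the complexity of both. We prove that the existential theory is in $\NP^{\PosSLP}$, where $\PosSLP$ is the problem of deciding whether an integer given by an arithmetic circuit is positive (Theorem \ref{thm:existential}). It therefore lies in the counting hierarchy and in $\PSPACE$. For sentences with a bounded number of occurrences of the two predicates, and arbitrarily many integer variables, we obtain $\NP$-completeness. Unlike in Presburger arithmetic, one cannot guess a solution or even its exponents: a system of $O(n)$ inequalities can force a variable to exceed a tower of $n$ twos (Proposition \ref{prop:tower}). For the theory without order we determine the complexity exactly. It is polynomial-time equivalent to Presburger arithmetic (Theorem \ref{thm:full}). All upper bounds hold with $k$ and $\ell$ as part of the input.

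The proofs have three ingredients.
\begin{itemize}
\item We bound the non-degenerate solutions of a linear equation in powers. The bound on the exponents is almost linear in the bit size of the coefficients, so it can be iterated. It comes from repeated use of linear forms in logarithms, a method of Stewart \cite{Stewart} that is also used in \cite{KLNOW}.
\item A solution of a system of inequalities splits into widely separated levels, and we replace each level by two \emph{real} variables. Kronecker's theorem turns suitable real solutions back into powers. This is a convex-geometric form of the pumping argument of \cite{KLNOW} and of its treatment through Archimedean classes in \cite[Section 6.1]{HRW}. We show that a single linear program, with coefficients given by small circuits, certifies solvability.
\item Without the order, an integer is either a short rational combination of parameters and powers, or only its residue class matters. This distinction underlies the back-and-forth system in \cite[Section 5]{HRW}. We make it quantitative, using substitution in the manner of Weispfenning \cite{Weispfenning} and bounded quantifiers in the manner of Ferrante and Rackoff \cite{FeRa}.
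\end{itemize}

We do not know whether the whole existential theory is in $\NP$. Our bound on exponents is exponential in the number of terms. A polynomial bound would imply that $3^e$ has at least $e^{c}$ non-zero binary digits for some $c>0$, which is far beyond what is known.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:sums} contains the bound for equations. We treat the existential theory in Section \ref{sec:existential} and the theory without order in Section \ref{sec:full}.

\section{Notation and Preliminaries}\label{sec:prelim}

We have $0\in\N$, and all logarithms are to base $2$. Throughout, $k,\ell\ge2$ are multiplicatively independent. The predicates $U_k$ and $U_\ell$ are interpreted as $k^\N$ and $\ell^\N$. Terms are affine forms with integer coefficients written in binary, and the connectives are $\wedge,\vee,\neg$. The length $N$ of an input includes the binary lengths of $k$ and $\ell$. By padding, we assume that $N$ exceeds a suitable absolute constant. For a polynomial $L$, we write $\|L\|$ for the sum of the absolute values of its coefficients.

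Euler's theorem, applied to each prime power dividing $M$, gives
\begin{equation}\label{eq:euler}
b^{e+\varphi(M)}\equiv b^e \pmod M\qquad\text{for all } b,M\ge1 \text{ and } e\ge\log M .
\end{equation}
The next statement is Matveev's theorem \cite{Matveev} for the three rational numbers $k$, $\ell$ and $-B/A$.

\begin{fact}\label{fact:baker}
There is an absolute constant $c\ge2$ such that the following holds with $\gamma:=c\log k\log\ell$. Let $H\ge1$, let $A,B$ be non-zero integers of absolute value at most $2^H$, and let $u\in k^\N$, $v\in\ell^\N$ and $V=\max(u,v)$. If $Au+Bv\ne0$, then
\[|Au+Bv|\ge V\cdot 2^{-\gamma H\log\log 4V}.\]
\end{fact}

We keep this meaning of $\gamma$ throughout.

\begin{fact}[Kronecker]\label{fact:kronecker}
For every integer $\rho\ge1$ and every real $q>0$, there are sequences of integers $a_\nu,b_\nu\to\infty$ with $k^{\rho a_\nu}/\ell^{\rho b_\nu}\to q$.
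\end{fact}

\begin{fact}[Haase et al.\ \cite{HKMMZ}]\label{fact:affine}
Let $A$ be an integer matrix and $w$ an integer vector. If $Az\le w$ has an integer solution, then it has one of the form $Dw+d$, where $D$ is a rational matrix, $d$ is a rational vector, and their bit sizes are polynomial in that of $A$, independently of $w$.
\end{fact}

Indeed, Cramer's rule gives a point $Dw$ on a minimal face of the polyhedron, and the proximity theorem of \cite{CGST} gives an integer solution near it.

A \emph{circuit} computes an integer from $1$ by the operations $+,-,\times$, and $\PosSLP$ asks whether this integer is positive. A power $b^e$ has a circuit of size $O(\log b+\log (e+1))$, and determinants have circuits that can be constructed in polynomial time \cite{Berkowitz}. By Allender et al.\ \cite{ABKM}, $\PosSLP$ lies in the counting hierarchy. Hence so does $\NP^{\PosSLP}$, and in particular $\NP^{\PosSLP}\subseteq\PSPACE$.

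Finally, let $\mathsf B$ be the class of problems decided by an alternating Turing machine in time $2^{2^{N^{O(1)}}}$ with $N^{O(1)}$ alternations.

\begin{fact}[\cite{Berman,CHHM}]\label{fact:berman}
The theories of $(\Z,+,<,0,1)$ and of $(\Z,+,0,1)$ are both $\mathsf B$-complete under polynomial-time reductions.
\end{fact}

\section{Sums of Powers}\label{sec:sums}

\begin{definition}
A \emph{power sum} is an expression $\sum_{i=1}^n a_iu_i$ in which each index $i$ has a designated base $b_i\in\{k,\ell\}$, with $a_i\in\Z$ and $u_i\in b_i^\N$. Its \emph{norm} is $\sum_i|a_i|$. A \emph{null block} is a minimal non-empty set $I$ of indices with a common base such that $\sum_{i\in I}a_iu_i=0$. A power sum is \emph{reduced} if it has no null block.
\end{definition}

Removing null blocks one at a time turns any power sum into a reduced, possibly empty, power sum with the same value.

\begin{lemma}\label{lem:block}
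If $i,j$ lie in a null block of a power sum with at most $n$ terms and norm at most $2^h$, then $u_i/u_j\le2^{nh}$.
\end{lemma}
\begin{proof}
List the powers of the block as $u_1\ge\dots\ge u_m$. For $j<m$, the sum $\sum_{i\le j}a_iu_i$ is a non-zero multiple of $u_j$. It equals $-\sum_{j<i\le m}a_iu_i$, so $u_j\le2^hu_{j+1}$.
\end{proof}

For $n,h\ge1$, put
\[F(n,h):=h\,(6\gamma n\log 2h)^{2n}.\]
This function is increasing in both arguments, and $F(n,h)\ge5nh$.

\begin{proposition}\label{prop:height}
Let $\sum a_iu_i$ be a reduced power sum with at most $n$ terms. Suppose that its norm and its absolute value are both at most $2^h$, where $h\ge1$. Then $\log u_i\le F(n,h)$ for all $i$.
\end{proposition}
\begin{proof}
We may assume that there are exactly $n$ terms and that $U:=u_1\ge\dots\ge u_n$. Set $u_{n+1}:=1$ and
\[\lambda:=\gamma\log\log4U\ge2,\qquad H_j:=h+\log(U/u_j),\qquad S_j:=\sum_{i\le j}a_iu_i .\]
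We claim that
\begin{equation}\label{eq:partial}
\max(1,|S_j|)\ge u_j2^{-\lambda H_j}\qquad(1\le j\le n).
\end{equation}
If only one base occurs in $S_j$, then $S_j$ is a non-zero multiple of $u_j$, and \eqref{eq:partial} holds. Otherwise, write $S_j=Ak^x+B\ell^y$, where $k^x$ and $\ell^y$ are the least powers of the two bases among the first $j$ terms. Then $|A|,|B|\le2^{H_j}$, and $A,B\neq0$ because the sum is reduced. If $S_j\ne0$, then \eqref{eq:partial} follows from Fact \ref{fact:baker}.

Suppose $S_j=0$. Then $k^x/\ell^y=|B/A|$, so $|x\,v_p(k)-y\,v_p(\ell)|\le H_j$ for every prime $p$, where $v_p$ is the $p$-adic valuation. By multiplicative independence, there are primes $p,q$ with $v_p(k)v_q(\ell)\ne v_q(k)v_p(\ell)$. Cramer's rule gives $x\le2H_j\log\ell$. Thus $\log u_j\le x\log k\le\lambda H_j$, and the right side of \eqref{eq:partial} is at most $1$. This proves the claim.

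On the other hand, $\max(1,|S_j|)\le2^h+2^hu_{j+1}\le2^{h+1}u_{j+1}$. Together with \eqref{eq:partial}, this gives
\[H_{j+1}=H_j+\log(u_j/u_{j+1})\le H_j+\lambda H_j+h+1\le(\lambda+3)H_j .\]
Since $H_1=h$, the number $t:=\log4U$ satisfies
\[t\le H_{n+1}+1\le h(\lambda+4)^n\le h(3\gamma\log t)^n .\]
Write $t=hs^n$. If $s<2$, we are done. Otherwise,
\[s\le3\gamma(\log h+n\log s)\le3\gamma n\log(2h)\log s\le6\gamma n\log(2h)\sqrt s,\]
so $s\le(6\gamma n\log2h)^2$ and $t\le F(n,h)$.
\end{proof}

\begin{corollary}\label{cor:density}
For fixed coefficients $a_i$ and bases $b_i$, the set of values of $\sum_{i=1}^n a_iu_i$ has density zero in $\Z$.
\end{corollary}
\begin{proof}
Let $h$ be large. Each value in $[-2^h,2^h]$ is the value of a reduced subsum, whose exponents are at most $F(n,h)$. So there are at most $(F(n,h)+2)^n=h^{O(1)}$ such values.
\end{proof}

\section{Existential Theory With Order}\label{sec:existential}

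\subsection{Removing the Integer Variables}

\begin{definition}
A \emph{power system} consists of bases $b_1,\dots,b_n\in\{k,\ell\}$, integers $\rho\ge1$ and $r_1,\dots,r_n\ge0$, and integer affine forms $L_1,\dots,L_m$ in $n$ variables, all written in binary. A \emph{solution} is a tuple $u=(b_1^{e_1},\dots,b_n^{e_n})$ with $e_i\in r_i+\rho\N$ for all $i$ and $L_j(u)\ge0$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:reduction}
There is a nondeterministic polynomial-time algorithm that takes an existential sentence with $n$ occurrences of $U_k$ and $U_\ell$ and either rejects or outputs a power system with at most $n$ variables. The sentence is true if and only if some run outputs a solvable system.
\end{lemma}
\begin{proof}
Push all negations to the atoms. Replace $U_b(t)$ by $t=u$, and $\neg U_b(t)$ by $t\le0\vee u<t<bu$, each time with a new variable $u$ ranging over $b^\N$. Express the remaining literals by weak inequalities and guess one side of each disjunction. We obtain a system $Az\le w(u)$, where $z$ is a tuple of integer variables and $w$ is an integer affine map.

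Guess $D$ and $d$ as in Fact \ref{fact:affine}, and substitute $z=Dw(u)+d$. After clearing denominators, the inequalities take the form $L_j(u)\ge0$. It remains to require that $Dw(u)+d$ is integral. This depends only on $u$ modulo a common denominator $M$ of the entries of $D$ and $d$.

Guess which exponents are less than $\log M$, guess their values, and substitute the corresponding powers. Next guess $\rho\in\{1,\dots,M\}$ and, for each remaining variable, an $r_i\le\log M+\rho$. By modular exponentiation, check that $b_i^{r_i+\rho}\equiv b_i^{r_i}\pmod M$ and that $Dw(u)+d$ is integral when $u_i=b_i^{r_i}$. If so, it is integral whenever $e_i\in r_i+\rho\N$ for all remaining $i$, and we output the resulting system. By \eqref{eq:euler}, the guesses with $\rho=\varphi(M)$ cover all possibilities.
\end{proof}

\subsection{Powers in Convex Cones}

Let $T\ge1$. We write points of $\R^{2T}$ as $(x_1,y_1,\dots,x_T,y_T)$.

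\begin{definition}
An open convex cone $P\subseteq\R_{>0}^{2T}$ is \emph{stratified} if there is a $Q$ such that for every $R$, some point of $P$ satisfies
\[Q^{-1}<x_t/y_t<Q\quad(1\le t\le T)\qquad\text{and}\qquad y_{t+1}>Ry_t\quad(1\le t<T).\]
\end{definition}

\begin{lemma}\label{lem:cone}
Let $P$ be stratified and $\rho\ge1$. For each $t$, let $X_t$ be a coset of $k^{\rho\Z}$ and $Y_t$ a coset of $\ell^{\rho\Z}$ in $\R_{>0}$. Then there are points $p_\nu\in\prod_t(X_t\times Y_t)$ and reals $\tau_\nu\to\infty$ such that $p_\nu/\tau_\nu$ converges to a point of $P$.
\end{lemma}
\begin{proof}
It suffices to find $\lambda,\mu>0$ and a point $p\in P\cap\prod_t(\lambda X_t\times\mu Y_t)$. Indeed, by Fact \ref{fact:kronecker} we can then choose $k^{\rho a_\nu}/\ell^{\rho b_\nu}\to\lambda/\mu$, and obtain $p_\nu$ by multiplying the $x$-coordinates of $p$ by $k^{\rho a_\nu}/\lambda$ and the $y$-coordinates by $\tau_\nu:=\ell^{\rho b_\nu}/\mu$.

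We use induction on $T$, the case $T=1$ being trivial. The projection of $P$ to the first $2T-2$ coordinates is stratified. So for some $\lambda,\mu$ there is a point
\[(p',\xi,\eta)\in P\qquad\text{with}\qquad p'\in\prod_{t<T}(\lambda X_t\times\mu Y_t).\]
Take the points from the definition of a stratified cone, divide each by its coordinate $y_T$, and let $R\to\infty$ along a subsequence. This shows that the closure $\overline P$ contains a vector $w=(0,\dots,0,q,1)$ with $q>0$. As $P$ is an open convex cone, $P+\overline P\subseteq P$.

By Fact \ref{fact:kronecker}, there are $X\in\lambda X_T$ and $Y\in\mu Y_T$ tending to infinity with $X/Y\to q$. Then
\[\theta:=\frac{\xi+q(Y-\eta)}{X}\longrightarrow1.\]
Let $p'_\theta$ arise from $p'$ by multiplying its $x$-coordinates by $\theta$. Eventually $Y\ge\eta$ and $(p'_\theta,\xi,\eta)\in P$, so that
\[(p'_\theta,\theta X,Y)=(p'_\theta,\xi,\eta)+(Y-\eta)w\in P.\]
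This point lies in $\prod_{t\le T}(\theta\lambda X_t\times\mu Y_t)$.
\end{proof}

We next show that one value of $R$ suffices to certify that a cone is stratified. Let $h\ge1$ be an integer, and let $\mathcal M$ be a finite set of integer linear forms on $\R^{2T}$ with $\|M\|\le2^h$ for all $M\in\mathcal M$. Write $C(R)z>0$ for the system
\begin{equation}\label{eq:lp}
\begin{aligned}
M(z)&>0 &&(M\in\mathcal M),\\
2^hx_t-y_t>0,\quad 2^hy_t-x_t&>0 &&(1\le t\le T),\\
y_{t+1}-Ry_t&>0 &&(1\le t<T).
\end{aligned}
\end{equation}
The middle rows force all coordinates to be positive and show that $C(R)$ has rank $2T$. For a set $I$ of $2T$ rows and a sign $\varepsilon$, put
\[z_{I,\varepsilon}(R):=\varepsilon\adj(C_I(R))\,\mathbf 1,\]
where $C_I$ is the corresponding square submatrix and $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{lem:lp}
Suppose that \eqref{eq:lp} has a real solution for $R=R_0:=2^{5Th}$. Then
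\begin{enumerate}
\item $C(R_0)z_{I,\varepsilon}(R_0)>0$ for some $I$ and $\varepsilon$, and
\item the cone $\{z\in\R_{>0}^{2T}:M(z)>0\text{ for all }M\in\mathcal M\}$ is stratified.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, the polyhedron $C(R_0)z\ge\mathbf 1$ is non-empty. Since the matrix has full column rank, it has a vertex $C_I(R_0)^{-1}\mathbf 1$. This gives (i).

Now regard $R$ as an indeterminate. In each row of $C(R)$, the norms of the entries add up to at most $2^{h+1}$. So each entry of $C(R)z_{I,\varepsilon}(R)$ is an integer polynomial $f$ with
\[\|f\|\le2T\cdot2^{2T(h+1)}\le R_0.\]
On $[\|f\|,\infty)$, a non-zero integer polynomial $f$ has the sign of its leading coefficient. Hence $z_{I,\varepsilon}(R)$ solves \eqref{eq:lp} for every $R\ge R_0$, which gives (ii).
\end{proof}

\subsection{Certificates}

Fix a power system of length $N$ with $n\ge1$ variables. Thus $n\le N$, and $k$, $\ell$ and all $\|L_j\|$ are at most $2^N$.

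\begin{definition}
A \emph{template} consists of integers $T\in\{0,\dots,n\}$ and $h\ge1$, together with a \emph{level} $t(i)\in\{0,\dots,T\}$ and an \emph{offset} $c_i\in\{0,\dots,h\}$ for each $i$. Put $x_0=y_0=1$ and substitute
\begin{equation}\label{eq:subst}
u_i=k^{c_i}x_{t(i)}\ \text{ if }b_i=k,\qquad u_i=\ell^{c_i}y_{t(i)}\ \text{ if }b_i=\ell.
\end{equation}
This turns $L_j$ into $\sigma_j+M_j$, where $\sigma_j\in\Z$ and $M_j$ is an integer linear form in $x_1,y_1,\dots,x_T,y_T$. The template is \emph{valid} if the following hold.
\begin{enumerate}[label=(V\arabic*)]
\item If $t(i)=0$, then $c_i\in r_i+\rho\N$. If $t(i)=t(i')$ and $b_i=b_{i'}$, then $c_i-r_i\equiv c_{i'}-r_{i'}\pmod\rho$.
\item We have $\|M_j\|\le2^h$ for all $j$, and $\sigma_j\ge0$ whenever $M_j$ is the zero form.
\item If $T\ge1$, then \eqref{eq:lp} has a real solution for $R=2^{5Th}$, where $\mathcal M$ is the set of non-zero forms $M_j$.
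\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sound}
A power system with a valid template has a solution.
\end{proposition}
\begin{proof}
If $T=0$, take $u_i=b_i^{c_i}$. Let $T\ge1$. By (V1), there are cosets $X_t\subseteq k^\Z$ of $k^{\rho\Z}$ and $Y_t\subseteq\ell^\Z$ of $\ell^{\rho\Z}$ on which \eqref{eq:subst} gives exponents $e_i\equiv r_i\pmod\rho$. By (V3) and Lemma \ref{lem:lp}, the non-zero $M_j$ define a stratified cone. Take $p_\nu$ as in Lemma \ref{lem:cone}. All coordinates of $p_\nu$ tend to infinity, and so does $M_j(p_\nu)$ for each non-zero $M_j$. By (V1) and (V2), substituting $p_\nu$ in \eqref{eq:subst} gives a solution for all large $\nu$.
\end{proof}

\begin{proposition}\label{prop:complete}
A solvable power system has a valid template with
\[h\le(n+2)N^{16n(n+1)}.\]
\end{proposition}
\begin{proof}
Let $u$ be a solution and put $E:=N^{16n}$. Sort the numbers $0,\log u_1,\dots,\log u_n$. There are $n$ gaps between consecutive entries. Hence there is $g\in\{E,E^2,\dots,E^{n+1}\}$ such that no gap has length in $(g,Eg]$. Put $h:=(n+2)g$. As $N$ is large, $\log2h\le N^3$ and $6\gamma\le N^3$. Therefore
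\begin{equation}\label{eq:margin}
5nh\le F(n,h)\le(n+2)N^{14n}g\le(E-1)g .
\end{equation}

Cut the sorted list at the gaps longer than $Eg$, and number the pieces $0,\dots,T$ from below. This defines the levels $t(i)$. For $t\ge1$, let $m_t$ be the least $u_i$ of level $t$, and let $m_0:=1$. Let $x_t\in k^\N$ and $y_t\in\ell^\N$ be the largest powers not exceeding $m_t$. Both lie in $(2^{-g}m_t,m_t]$, and $m_{t+1}>2^{Eg}m_t$. By \eqref{eq:margin},
\begin{equation}\label{eq:separated}
2^{-g}<\frac{x_t}{y_t}<2^g\quad(t\le T),\qquad
\frac{x_{t+1}}{x_t},\ \frac{y_{t+1}}{y_t}>2^{F(n,h)}\quad(0\le t<T).
\end{equation}

Define the offsets by \eqref{eq:subst}. Condition (V1) holds because $u$ is a solution. Since $1\le u_i/m_{t(i)}\le2^{ng}$, we have $1\le b_i^{c_i}\le2^{(n+1)g}$. Hence $0\le c_i\le h$ and
\[|\sigma_j|+\|M_j\|\le2^N2^{(n+1)g}\le2^h .\]
If $M_j$ is the zero form, then $\sigma_j=L_j(u)\ge0$. This proves (V2).

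For (V3), we show that $z:=(x_1,y_1,\dots,x_T,y_T)$ solves \eqref{eq:lp}. By \eqref{eq:margin} and \eqref{eq:separated}, only the first line needs proof. Suppose that $M_j$ is non-zero and $M_j(z)\le0$. From $L_j(u)\ge0$ we get $|M_j(z)|\le|\sigma_j|\le2^h$. View $M_j(z)$ as a power sum, omitting the terms with coefficient zero. It has between $1$ and $n$ terms, and it is reduced by \eqref{eq:separated} and Lemma \ref{lem:block}. By Proposition \ref{prop:height}, some coordinate of $z$ is at most $2^{F(n,h)}$. This contradicts \eqref{eq:separated}, since $x_0=y_0=1$.
\end{proof}

\begin{theorem}\label{thm:existential}
Consider the problem of deciding, given $k$, $\ell$ and an existential sentence, whether the sentence holds in $(\Z,+,<,k^\N,\ell^\N)$.
\begin{enumerate}
\item The problem is in $\NP^{\PosSLP}$, and hence in the counting hierarchy and in $\PSPACE$.
\item For inputs of length $N$ with at most $n\ge1$ occurrences of $U_k$ and $U_\ell$, it can be solved in nondeterministic time $N^{O(n^2)}$. For each fixed $n$ it is $\NP$-complete.
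\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduction}, it suffices to treat power systems, and those without variables are trivial. Guess a template with $h$ bounded as in Proposition \ref{prop:complete}. If $T\ge1$, also guess a set $I$ of rows and a sign $\varepsilon$. These data have polynomial bit size. Accept if (V1) and (V2) hold and, in case $T\ge1$,
\[C(R_0)z_{I,\varepsilon}(R_0)>0.\]
The algorithm is correct by Lemma \ref{lem:lp}(i) and Propositions \ref{prop:sound} and \ref{prop:complete}.

Condition (V1) can be checked in polynomial time. For the other conditions, we build circuits for $b_i^{c_i}$, $2^h$ and $R_0$ by repeated squaring. From them we obtain circuits for the $\sigma_j$, the coefficients of the $M_j$, and the entries of $C(R_0)z_{I,\varepsilon}(R_0)$. All checks are then polynomially many sign tests on circuits of polynomial size. This proves (i).

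These integers have $O(n^2h)=N^{O(n^2)}$ bits, so they can also be computed explicitly in time $N^{O(n^2)}$. Finally, $\NP$-hardness holds already without the predicates.
\end{proof}

\subsection{Size of the Smallest Solution}

The templates above are short although the solutions they certify may be very large.

\begin{proposition}\label{prop:tower}
Fix $k$, $\ell$ and an integer $W\ge(8\gamma)^{2\gamma}$. For every $n\ge1$, the system
\[Wv_0<u_1<\dots<u_n,\qquad -v_0<u_i-v_i<v_0\quad(1\le i\le n)\]
has a solution with $u_i\in k^\N$ and $v_i\in\ell^\N$. In every such solution, $u_n$ exceeds a tower of $n$ twos.
\end{proposition}
\begin{proof}
Add an unused variable $u_0$. The positive real solutions form a stratified cone, as the points $u_i=v_i=R^i$ with $R$ large show. So Lemma \ref{lem:cone} gives a solution in powers.

Given such a solution, put $w_i:=u_i/v_0>W$ and $s_i:=w_i^{1/(2\gamma)}\ge8\gamma$. Then $|v_i/u_i-1|<1/w_i$. Fix $i<n$, and let $u:=u_{i+1}/u_i\ge2$ and $v:=v_{i+1}/v_i$. It follows that $|v/u-1|\le4/w_i\le1/2$. Thus $v\in\ell^\N$ and $v\le2u$, and $u\ne v$ by multiplicative independence. Fact \ref{fact:baker} with $H=1$ gives $4/w_i\ge(\log8u)^{-\gamma}$. Hence
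\[\log w_{i+1}=\log(uw_i)\ge\log8u\ge(w_i/4)^{1/\gamma}\ge s_i^2/4 .\]
Therefore $\log s_{i+1}\ge s_i^2/(8\gamma)\ge s_i$. Since $s_1>2$ and $u_n\ge s_n$, the claim follows.
\end{proof}

\section{Full Theory Without Order}\label{sec:full}

\subsection{Restricting the Quantifiers}

In this section, an \emph{atom} is an equation $t=0$ or a divisibility condition $d\mid t$, where $t$ is a term and $d\ge1$ is an integer, called a \emph{modulus}. A variable occurs in an atom if its coefficient is non-zero.

\begin{definition}
A \emph{restricted formula} is built from atoms by Boolean connectives and blocks of existential quantifiers, such that each bound variable is of one of two kinds. A \emph{power variable} ranges over $k^\N$ or over $\ell^\N$. A \emph{residue variable} ranges over $\Z$ and occurs in no equation.
\end{definition}

The \emph{size} of such a formula is the number of nodes in its syntax tree, counting each atom and each block once. Its \emph{height} is the largest absolute value of a coefficient or modulus. Its \emph{width} is the largest number of bound variables in scope at a node, and its \emph{depth} is the nesting depth of the blocks.

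\begin{lemma}\label{lem:restrict}
From a sentence of length $N$ about $(\Z,+,k^\N,\ell^\N)$, one can compute in time $2^{2^{O(N)}}$ an equivalent restricted sentence of size and height $2^{2^{O(N)}}$, width at most $2^N$, and depth at most $N+1$.
\end{lemma}
\begin{proof}
Put the sentence in prenex form, write $\forall$ as $\neg\exists\neg$, and replace $U_b(t)$ by $\exists u\in b^\N\,(u=t)$. The matrix is now restricted. It has size $O(N)$, height $2^{O(N)}$, and width and depth at most $1$. We absorb the at most $N$ remaining quantifiers from the inside out.

Consider $\exists x\,\psi(x,y)$, where $\psi$ is restricted and $y$ is a tuple. Write the equations of $\psi$ in which $x$ occurs as
\[a_jx=t_j(y,u^j)\qquad(j\in J),\]
where $a_j>0$ and $u^j$ is a tuple of power variables. Let $\psi^-$ be obtained from $\psi$ by replacing these equations by $1=0$. With a fresh copy $w^j$ of $u^j$, ranging over the same sets, we claim that $\exists x\,\psi$ is equivalent to
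\begin{equation}\label{eq:elim}
\exists x\,\psi^-(x,y)\ \vee\ \bigvee_{j\in J}\exists w^j\,\Bigl(a_j\mid t_j(y,w^j)\ \wedge\ \psi\bigl(t_j(y,w^j)/a_j,\,y\bigr)\Bigr).
\end{equation}
Here substituting $t/a$ for $x$ turns $cx+t'=0$ into $ct+at'=0$, and turns $d\mid cx+t'$ into $ad\mid ct+at'$.

To see this, fix $y$ and call an integer $x$ \emph{special} if $a_jx=t_j(y,w^j)$ for some $j$ and some tuple of powers $w^j$. The disjunction over $J$ says that $\psi$ has a special witness. If $x$ is not special, then the equations indexed by $J$ are false under every assignment of the bound variables, so $\psi(x,y)$ is equivalent to $\psi^-(x,y)$. The truth of $\psi^-(x,y)$ is periodic in $x$, and by Corollary \ref{cor:density} every residue class contains a non-special integer. So the first disjunct says that $\psi$ has a non-special witness. This proves the claim.

The formula \eqref{eq:elim} is restricted, since $x$ is a residue variable in the first disjunct and the terms $t_j$ contain no residue variables. If $\psi$ has size $s$, height at most $H\ge1$ and width at most $v\ge1$, then \eqref{eq:elim} has size $O(s^2)$, height at most $2H^2$ and width at most $2v$. The depth grows by at most $1$. Iterating at most $N$ times gives the stated bounds.
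\end{proof}

\subsection{Bounding the Exponents}

Fix a restricted sentence $\psi$ of width at most $v\ge1$. Let $M$ be the product of its moduli, and choose $h\ge1$ such that $\|t\|\le2^h$ for each of its equations $t=0$. Put
\[G:=\lceil F(v,h)+\log M\rceil,\qquad K:=2^vG+M.\]
We identify an assignment of power variables with its tuple of exponents.

\begin{definition}
Let $e,e'$ be assignments of the same power variables. We write $e\approx_De'$ if, for all integers $c$ with $|c|\le D$ and all indices $i,j$ with the same base,
\[e_i=c\iff e_i'=c\qquad\text{and}\qquad e_i-e_j=c\iff e_i'-e_j'=c.\]
We write $e\sim_De'$ if in addition $e_i\equiv e_i'\pmod{\varphi(M)}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:atoms}
If $e\approx_Ge'$, then $e$ and $e'$ satisfy the same equations of $\psi$. If $e\sim_Ge'$, then they satisfy the same atoms of $\psi$ under each assignment of the residue variables.
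\end{lemma}
\begin{proof}
Suppose that $e$ satisfies an equation $\sum_{i\ge1}a_iu_i=a_0$ of $\psi$. Split the left side into null blocks and a reduced sum with value $a_0$. By Lemma \ref{lem:block}, the exponents within a null block differ by at most $vh\le G$, so each block also vanishes at $e'$. By Proposition \ref{prop:height}, the exponents in the reduced sum are at most $G$, so they are the same in $e'$. Thus $e'$ satisfies the equation. The converse is symmetric.

If $e\sim_Ge'$, then $e_i$ and $e_i'$ are either equal, or both at least $\log M$ and congruent modulo $\varphi(M)$. By \eqref{eq:euler}, the corresponding powers agree modulo $M$.
\end{proof}

\begin{lemma}\label{lem:forth}
Let $e\sim_{2D}e'$, and let $f\in\N$ be an exponent for a further power variable. Then $(e,f)\sim_D(e',f')$ for some $f'\in\N$ with $f'\le\max(0,e')+D+M$.
\end{lemma}
\begin{proof}
Adjoin to both tuples an entry $0$ with the base of the new variable. Suppose that $|f-e_i|\le D$ for some $i$ with this base, and put $f':=e_i'+f-e_i$. If $e_i'<D$, then $e_i'=e_i$ and $f'=f$, so $f'\ge0$ in all cases. An entry of this base within $D$ of $f$ is within $2D$ of $e_i$, and likewise for $f'$ and $e_i'$. Hence $(e,f)\sim_D(e',f')$. If there is no such $i$, take the least $f'>\max(0,e')+D$ with $f'\equiv f\pmod{\varphi(M)}$.
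\end{proof}

Let $\psi^*$ be obtained from $\psi$ by bounding all quantifiers as follows. A residue variable ranges over $\{0,\dots,M-1\}$. A power variable that is introduced in the scope of $j$ other power variables has exponent at most $(j+1)K$.

\begin{proposition}\label{prop:bounded}
The sentences $\psi$ and $\psi^*$ are equivalent.
\end{proposition}
\begin{proof}
Read each block as a sequence of single quantifiers. Let $\chi$ be a subformula with $j$ power variables in scope. We show by induction on $\chi$ that, under any assignment of the residue variables,
\[\chi(e)\iff\chi^*(e')\qquad\text{whenever }e\sim_{2^{v-j}G}e'\text{ and }\max(0,e')\le jK.\]
For atoms this is Lemma \ref{lem:atoms}. Connectives are immediate, and a residue variable matters only modulo $M$.

Consider a quantifier over a power variable, and let $D:=2^{v-j-1}G$. If $f$ is a witness for $\chi(e)$, then Lemma \ref{lem:forth} gives $f'\le(j+1)K$ with $(e,f)\sim_D(e',f')$. By induction, $f'$ is a witness for $\chi^*(e')$. Conversely, a witness $f'$ for $\chi^*(e')$ is at most $(j+1)K$. Lemma \ref{lem:forth} with the tuples exchanged, followed by the induction hypothesis, gives a witness for $\chi(e)$.
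\end{proof}

\begin{theorem}\label{thm:full}
For all multiplicatively independent $k,\ell\ge2$, the first-order theory of $(\Z,+,k^\N,\ell^\N)$ is $\mathsf B$-complete, and thus polynomial-time equivalent to Presburger arithmetic. The same holds when $k$ and $\ell$ are part of the input.
\end{theorem}
\begin{proof}
Hardness follows from Fact \ref{fact:berman}. For the upper bound, compute $\psi$ by Lemma \ref{lem:restrict}. We can take $v,h\le2^{O(N)}$, and $\log M\le2^{2^{O(N)}}$. By the definition of $F$, both $G$ and $\log K$ are at most $2^{2^{O(N)}}$. So the exponents and residues over which $\psi^*$ quantifies have doubly exponentially many bits.

An atom can be evaluated in time $2^{2^{O(N)}}$. For a divisibility condition, use modular exponentiation. For an equation, sort $0$ and the exponents of each base, and shorten every gap longer than $G$ to $G+1$. The new tuple is $\approx_G$-equivalent to the old one, so by Lemma \ref{lem:atoms} the truth value is unchanged. Its entries are at most $v(G+1)$, and we can evaluate the equation directly.

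An alternating machine now verifies a claimed truth value of a subformula as follows. It guesses the truth values of the outermost quantified subformulas, evaluates the atoms outside them, and checks the Boolean combination. It then universally selects one of these quantified subformulas. It chooses values for the leading block existentially if the guess was ``true'' and universally if it was ``false'', and continues with the body. This takes time $2^{2^{O(N)}}$ and, as the depth is at most $N+1$, uses $O(N)$ alternations. By Proposition \ref{prop:bounded}, the machine decides $\psi$.
\end{proof}

\end{document}
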